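\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Od}{\mathcal{O}_d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A descent for the Euclidean Picard modular groups]
{Generating the Euclidean Picard Modular Groups by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhao's theorem that five explicit transformations
generate the Picard modular group $PU(2,1;\Od)$ for $d=2,7,11$. The proof is a
descent on the middle coordinate of a null vector. One application of Hermite's
inequality to a plane lattice, the same for all three rings, takes the place of
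the three coverings of fundamental domains by spinal spheres.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Od$ for the ring of integers of the imaginary quadratic field
$\mathbb{Q}(\sqrt{-d})$, where $d$ is positive and square-free. This ring is
Euclidean exactly when $d=1,2,3,7,11$. For these values, division with remainder
shows that the Bianchi group $PSL_2(\Od)$ is generated by the stabiliser of
infinity and one involution; see Cohn \cite{Co} for presentations. The same
statement holds for the \emph{Picard modular groups} $PU(2,1;\Od)$, which act on
the complex hyperbolic plane. It is harder to prove there, because the
translations fixing infinity form a lattice in the three-dimensional Heisenberg
group.

Generators and relations were obtained from fundamental domains by Falbel and
Parker \cite{FP} for $d=3$, and by Falbel, Francsics and Parker \cite{FFP} for
$d=1$. The generation theorem for $d=2,7,11$ is due to Zhao \cite{Zh}. His proof
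constructs a fundamental prism for each stabiliser, covers the three prisms by
six, seven and ten spinal spheres, and uses the fact that the quotients have one
cusp \cite{Zi}. The last two coverings are verified through polyhedral
decompositions with sixteen and twenty-six auxiliary points. Covering methods
and machine computation have since produced full presentations, in the work of
Mark and Paupert \cite{MP}, Polletta \cite{Po}, and Deraux and Xu \cite{DX}.
Ghoshouni and Heydarpour \cite{GH1,GH2} have also treated $d=2$ and $d=11$, in
separate papers which are cited in \cite{De} and which we have not been able to
consult.

The closest antecedent of our argument is that of Falbel, Francsics, Lax and
Parker \cite{FFLP} for $d=1$, carried over to $d=3$ by Wang, Xiao and Xie
\cite{WXX}; a related height reduction occurs in Allcock \cite{Al}. In our
coordinates, they take the first column $(a,b,c)$ of a matrix and decrease $|c|$
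by a translation followed by the involution. For $d=2,7,11$ the translations are
too sparse for their estimate to give a decrease. Both \cite{FFLP} and \cite{Zh}
raise the problem of extending the method to these rings.

In this paper we prove Zhao's theorem by decreasing $|b|$ instead. The matrices
that leave $b$ unchanged provide a whole lattice of numbers by which $b$ may be
divided. The equation of the null cone fixes the covolume of this lattice, and
Hermite's inequality then supplies a divisor that leaves a smaller remainder.
The starting case $b=0$ is a problem of approximating one real number. We need
no fundamental domain, no isometric spheres, no count of cusps and no machine
computation, and we assume no result from the papers above.

\section{Complex hyperbolic space and its integral isometries}

\subsection{The rings}

From now on $d\in\{2,7,11\}$. Put
\[
\theta=i\sqrt d,\qquad \omega=\frac{1+\theta}{2},\qquad
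\delta=\begin{cases}\theta&\text{if }d=2,\\ 1&\text{if }d=7,11.\end{cases}
\]
Then $\mathcal{O}_2=\Z[\theta]$ and $\Od=\Z[\omega]$ for $d=7,11$. In each case
the units are $\pm1$ and $\Od\cap i\R=\Z\theta$. We use the Euclidean property
in the form
\begin{equation}\label{eq:euclid}
\min_{\tau\in\Od}|\zeta-\tau|^2\le \frac{9}{11}\qquad\text{for all }\zeta\in\C.
\end{equation}
For $d=2$, rounding the two coordinates of $\zeta$ gives the bound $3/4$. For
$d=7,11$, the plane is tiled by triangles with vertices in $\Od$ congruent to
the triangle $0,1,\omega$. Each point of a triangle is within the circumradius
of some vertex, and the squared circumradius $|\omega|^4/d$ is $4/7$ or $9/11$.

\subsection{Null vectors}

Elements of $\C^3$ are columns, although we write them in a row, and
$e_1,e_2,e_3$ is the standard basis. We work with the Hermitian form
\[
\langle \mathbf z,\mathbf w\rangle=z_1\bar w_3+z_2\bar w_2+z_3\bar w_1 .
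\]
Its negative lines are the points of the complex hyperbolic plane, and its null
lines are the boundary points. The line $\C e_1$ is the point at infinity. A
vector $v=(a,b,c)$ is null when
\begin{equation}\label{eq:null}
2\operatorname{Re}(\bar a c)=-|b|^2 .
\end{equation}
Let $G$ be the group of matrices with entries in $\Od$ that preserve the form,
so that $PU(2,1;\Od)=G/\{\pm I\}$. A vector in $\Od^3$ is \emph{primitive} if
its coordinates generate the unit ideal. The set of primitive null vectors is
$G$-invariant and contains $e_1$.

\subsection{Two families of isometries}

The upper triangular matrices with diagonal $(1,1,1)$ that preserve the form are
the \emph{Heisenberg translations}
\[
N(\tau,s)=\begin{bmatrix}1&-\bar\tau&s\\0&1&\tau\\0&0&1\end{bmatrix},
\qquad s+\bar s=-|\tau|^2 .
\]
The map $N(\tau,s)\mapsto\tau$ is a homomorphism to $(\C,+)$, and
\begin{equation}\label{eq:N}
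N(\tau,s)(a,b,c)=(a-\bar\tau b+sc,\ b+\tau c,\ c).
\end{equation}

Next, for integers $p,q$ with $\gcd(dp,q)=1$, choose integers $k,l$ with
$dpl+qk=1$ and put
\[
M(p,q)=\begin{bmatrix}p\theta&0&k\\0&1&0\\q&0&l\theta\end{bmatrix}.
\]
The two outer columns are null and orthogonal to $e_2$, and their product is
$dpl+qk=1$. Hence $M(p,q)\in G$. For $v=(a,b,c)$, the last coordinate of
$M(p,q)^{-1}v$ is $\langle v,M(p,q)e_1\rangle$, so
\begin{equation}\label{eq:M}
M(p,q)^{-1}(a,b,c)=(\ast,\ b,\ qa-p\theta c).
\end{equation}
These matrices lie in the familiar subgroup $U(1,1;\Od)$ that fixes $e_2$. For
earlier studies of such subgroups of Picard modular groups, see \cite{De,PW}.

\section{On the stabiliser of infinity}

Let $G_\infty$ be the stabiliser of $\C e_1$ in $G$. Put
\[
R_1=\operatorname{diag}(1,-1,1),\quad R_2=N_2R_1,\quad R_3=N_3R_1,\quad
T=N(0,\theta),
\]
where $N_2,N_3\in G_\infty$ are the following translations:
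\[
\begin{array}{c|ccc}
 & d=2 & d=7 & d=11\\ \hline
N_2 & N(2,-2) & N(1,-\bar\omega) & N(1,-\bar\omega)\\
N_3 & N(\theta,-1) & N(\omega,-1) & N(\omega,-1-\bar\omega)
\end{array}
\]
The next proposition is found in \cite[Section 3]{Zh}. We include its short
proof.

\begin{proposition}\label{prop:stab}
The group $G$ contains a translation $N(\tau,s)$ with given $\tau$ if and only
if $\tau\in\delta\Od$. The group $G_\infty$ is generated by $R_1,R_2,R_3,T$ and
$-I$.
\end{proposition}

\begin{proof}
Suppose $N(\tau,s)\in G$, so that $\tau,s\in\Od$. If $d=2$ and
$\tau=m+n\theta$, then $m^2+2n^2=-2\operatorname{Re}s$ is even, and so
$\tau\in2\Z+\theta\Z=\theta\mathcal{O}_2$. Thus $\tau\in\delta\Od$ in every
case. Conversely, the parameters $\tau$ of $N_2$ and $N_3$ form a $\Z$-basis of
$\delta\Od$, which proves the first assertion. It also shows that each
translation in $G$ is a word in $N_2,N_3$ times some $N(0,s)\in G$. Here
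$s\in\Od\cap i\R=\Z\theta$, so $N(0,s)$ is a power of $T$.

An element $g\in G_\infty$ preserves $\C e_1$ and $e_1^\perp=\C e_1+\C e_2$, so
it is upper triangular. Its diagonal entries are units, and the first and last
agree because $\langle ge_1,ge_3\rangle=1$. Therefore one of $\pm g$, $\pm gR_1$
is a translation, and the second assertion follows.
\end{proof}

\section{The statement of the result and the method}

\begin{theorem}[Zhao \cite{Zh}]\label{thm:main}
For $d=2,7,11$, the group $PU(2,1;\Od)$ is generated by
\[
I_0=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix},\quad
R_1=\begin{bmatrix}1&0&0\\0&-1&0\\0&0&1\end{bmatrix},\quad
T=\begin{bmatrix}1&0&i\sqrt d\\0&1&0\\0&0&1\end{bmatrix}
\]
and the two matrices
\begin{align*}
R_2&=\begin{bmatrix}1&2&-2\\0&-1&2\\0&0&1\end{bmatrix},&
R_3&=\begin{bmatrix}1&-i\sqrt2&-1\\0&-1&i\sqrt2\\0&0&1\end{bmatrix}
&&\text{if }d=2,\\
R_2&=\begin{bmatrix}1&1&-\bar\omega\\0&-1&1\\0&0&1\end{bmatrix},&
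R_3&=\begin{bmatrix}1&\bar\omega&-1\\0&-1&\omega\\0&0&1\end{bmatrix}
&&\text{if }d=7,\\
R_2&=\begin{bmatrix}1&1&-\bar\omega\\0&-1&1\\0&0&1\end{bmatrix},&
R_3&=\begin{bmatrix}1&\bar\omega&-1-\bar\omega\\0&-1&\omega\\0&0&1\end{bmatrix}
&&\text{if }d=11.
\end{align*}
\end{theorem}

Let $H\subset G$ be generated by these five matrices and $-I$. We must show that
$H=G$. By Proposition \ref{prop:stab}, $H$ is generated by $G_\infty$ and $I_0$.
Call a vector \emph{reachable} if it belongs to the orbit $He_1$.

\begin{lemma}\label{lem:reach}\leavevmode
\begin{enumerate}
\item[(i)] If $g\in G$ and $ge_1$ is reachable, then $g\in H$.
\item[(ii)] The complex conjugate of a reachable vector is reachable.
\item[(iii)] A null vector in $\Od^3$ with first coordinate $\pm1$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $ge_1=he_1$ with $h\in H$, then $h^{-1}g\in G_\infty\subset H$.

(ii) Complex conjugation preserves $G_\infty$ and fixes $I_0$ and $e_1$.

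(iii) As $-I\in H$, we may take the vector to be $(1,b,c)$. By \eqref{eq:null},
$N(-b,c)\in G_\infty$, and $(1,b,c)=I_0N(-b,c)I_0e_1$.
\end{proof}

By (i), it is enough to show that every primitive null vector $(a,b,c)$ is
reachable. We do this first for $b=0$, which puts all the matrices $M(p,q)$ in
$H$. These matrices change $c$ and fix $b$, while the translations reduce $b$
modulo $\delta c$. Used together, they will decrease $|b|$ whenever $b\neq0$.

\section{The reduction of null vectors}

\subsection{The case $b=0$}

We begin with the vectors whose last coordinate is a small positive integer.

\begin{lemma}\label{lem:small}
If $p,q$ are coprime integers and $1\le q<\sqrt d$, then $(p\theta,0,q)$ is
reachable.
\end{lemma}

\begin{proof}
The matrix $T$ replaces $p$ by $p+q$, and complex conjugation replaces $p$ by
$-p$. We may therefore assume $0\le p\le q/2$, which leaves three vectors. The
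first is $(0,0,1)=I_0e_1$. The second occurs for $d=7,11$. Since
$\theta=2\omega-1$, formula \eqref{eq:N} gives
\[
(\theta,0,2)\xrightarrow{\ N(1,-\omega)\ }(-1,2,2).
\]
The third occurs only for $d=11$, where $\omega^2=\omega-3$ and
\begin{align*}
(\theta,0,3)&\xrightarrow{\ N(1,-\omega)\ }(-1-\omega,3,3)
\xrightarrow{\ I_0\ }(3,-3,-1-\omega)\\
&\xrightarrow{\ N(-\bar\omega,-1-\omega)\ }(1,\bar\omega,-1-\omega).
\end{align*}
The translations used lie in $G_\infty\subset H$, and both final vectors are
reachable by Lemma \ref{lem:reach}(iii).
\end{proof}

\begin{proposition}\label{prop:zero}
Every primitive null vector $(a,0,c)$ is reachable. Consequently
$M(p,q)\in H$ whenever $\gcd(dp,q)=1$.
\end{proposition}

\begin{proof}
We use induction on the integer $|c|^2$. If $c=0$, the vector is $\pm e_1$.
Otherwise \eqref{eq:null} gives $a=\xi\theta c$ with $\xi\in\R$. Put
$n=\lfloor\sqrt d\rfloor$ and apply Dirichlet's argument: two of the $n+1$
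points $0,\xi,\dots,n\xi$ of $\R/\Z$ are at distance at most $1/(n+1)$. So there
are integers $p,q$ with
\[
1\le q\le n<\sqrt d,\qquad |q\xi-p|\le\frac1{n+1}<\frac1{\sqrt d}.
\]
Dividing by a common factor, we may take $p,q$ coprime. Then $\gcd(dp,q)=1$,
since $d$ is a prime larger than $q$, and $M(p,q)\in H$ by Lemmas
\ref{lem:small} and \ref{lem:reach}(i). By \eqref{eq:M}, the primitive null
vector $M(p,q)^{-1}(a,0,c)$ has middle coordinate $0$ and last coordinate of
modulus
\[
|qa-p\theta c|=\sqrt d\,|q\xi-p|\,|c|<|c| .
\]
It is reachable by induction, and hence so is $(a,0,c)$.

The first column of any $M(p,q)$ is a primitive null vector with middle
coordinate $0$. The second assertion thus follows from Lemma
\ref{lem:reach}(i).
\end{proof}

\subsection{The case $b\ne0$}

To a null vector $v=(a,b,c)$ with $b\neq0$ we attach the additive group
\[
L_v=\delta\,(\Z a+\Z\theta c)\subset\C .
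\]
By \eqref{eq:null}, the parallelogram spanned by its two generators has area
\begin{equation}\label{eq:area}
|\delta|^2\,\bigl|\operatorname{Im}(\bar a\theta c)\bigr|
=\frac{|\delta|^2\sqrt d}{2}\,|b|^2\le\frac{\sqrt{11}}{2}\,|b|^2,
\end{equation}
because $|\delta|^2\sqrt d$ is $\sqrt8$, $\sqrt7$ or $\sqrt{11}$. This area is
not zero, so $L_v$ is a lattice and the area is its covolume. We first show that
$b$ may be reduced modulo any element of $L_v$.

\begin{lemma}\label{lem:move}
For every $z\in L_v$ and $\tau\in\Od$, the orbit $Hv$ contains a vector with
middle coordinate $b-\tau z$.
\end{lemma}

\begin{proof}
We may assume $z\ne0$. Write $z=\delta(qa-p\theta c)$ with $p,q\in\Z$. After
moving a common factor into $\tau$, we may assume that $p,q$ are coprime. By
\eqref{eq:N} and Proposition \ref{prop:stab}, it suffices to find
$(\ast,b,c')\in Hv$ with $z\in\delta c'\Od$. All the matrices $M$ below are in
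$H$ by Proposition \ref{prop:zero}.

If $d\nmid q$, then $\gcd(dp,q)=1$, and $M(p,q)^{-1}v$ is such a vector by
\eqref{eq:M}. If $q=dr$, then $\gcd(dr,p)=1$ and
$z=-\delta\theta(pc+r\theta a)$. Since $R_1I_0v=(c,b,a)$, we can take
\[
M(-r,p)^{-1}R_1I_0v=(\ast,\ b,\ pc+r\theta a).\qedhere
\]
\end{proof}

To choose $z$ we use \emph{Hermite's inequality} in dimension two, which goes
back to Lagrange: if $\alpha,\beta>0$, then a lattice in $\C$ of covolume $A$
contains a point $x+iy\neq0$ with
\begin{equation}\label{eq:hermite}
\alpha x^2+\beta y^2\le\frac{2}{\sqrt3}\,\sqrt{\alpha\beta}\;A .
\end{equation}
We recall the proof. Rescale the axes so that $\alpha=\beta=1$, and take a
shortest non-zero lattice vector, of length $m$. Complete it to a basis by a
vector whose component along the first has length at most $m/2$. The
perpendicular component then has length at least $\sqrt3\,m/2$, so
$A\ge\sqrt3\,m^2/2$.

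\begin{lemma}\label{lem:divide}
Let $b\in\C\setminus\{0\}$, and let $L\subset\C$ be any lattice of covolume at
most $\frac{\sqrt{11}}2|b|^2$. Then $|b-\tau z|<|b|$ for some $z\in L$ and
$\tau\in\Od$.
\end{lemma}

\begin{proof}
Replacing $L$ by $b^{-1}L$, we may assume $b=1$. Consider the quadratic form
\[
Q(x+iy)=\frac14\,x^2+\Bigl(\frac14+\frac9{11}\Bigr)y^2
=\frac14\,x^2+\frac{47}{44}\,y^2 .
\]
By \eqref{eq:hermite} there is a non-zero $z\in L$ with
\[
Q(z)\le\frac2{\sqrt3}\cdot\sqrt{\frac{47}{176}}\cdot\frac{\sqrt{11}}2
=\sqrt{\frac{47}{48}}<1 .
\]
Put $\zeta=1/z=x+iy$. Since $\zeta=|\zeta|^2\bar z$, we have
$Q(\zeta)=|\zeta|^4Q(z)<|\zeta|^4$.

Suppose that $|\zeta-\tau|\ge|\zeta|$ for all $\tau\in\Od$. Taking $\tau=\pm1$
gives $x^2\le1/4$, and \eqref{eq:euclid} gives $|\zeta|^2\le9/11$. Hence
\[
|\zeta|^4=x^2\cdot x^2+\bigl(x^2+|\zeta|^2\bigr)\,y^2\le Q(\zeta),
\]
a contradiction. So $|\zeta-\tau|<|\zeta|$ for some $\tau\in\Od$, and
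multiplying by $|z|$ gives $|1-\tau z|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that each primitive null vector $v=(a,b,c)$ is reachable, by induction
on the integer $|b|^2$. The case $b=0$ is Proposition \ref{prop:zero}. If
$b\ne0$, then \eqref{eq:area} and Lemma \ref{lem:divide} give $z\in L_v$ and
$\tau\in\Od$ with $|b-\tau z|<|b|$. By Lemma \ref{lem:move}, some vector of $Hv$
has middle coordinate $b-\tau z$. That vector is primitive and null, so it is
reachable by induction, and therefore $v$ is reachable.

In particular $ge_1$ is reachable for every $g\in G$, and Lemma
\ref{lem:reach}(i) gives $H=G$.
\end{proof}

\begin{remark}
The proof shows that $G$ is transitive on primitive null vectors. As $\Od$ is a
principal ideal domain, this recovers the fact that these three groups have one
cusp. The proof is also an algorithm for writing a given matrix as a word in the
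generators. In Lemma \ref{lem:divide} one takes for $z$ a non-zero lattice point
minimising $Q(z/b)$, found by reducing a binary quadratic form, and for $\tau$
an element of $\Od$ nearest to $b/z$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al}
D. Allcock.
New complex- and quaternion-hyperbolic reflection groups.
\emph{Duke Math. J.} \textbf{103} (2000), 303--333.

\bibitem{Co}
P. M. Cohn.
A presentation of $SL_2$ for Euclidean imaginary quadratic number fields.
\emph{Mathematika} \textbf{15} (1968), 156--163.

\bibitem{De}
M. Deraux.
On the geometry of a Picard modular group.
arXiv:2107.09969.

\bibitem{DX}
M. Deraux and M. Xu.
Torsion in 1-cusped Picard modular groups.
arXiv:2205.03037.

\bibitem{FFLP}
E. Falbel, G. Francsics, P. D. Lax and J. R. Parker.
Generators of a Picard modular group in two complex dimensions.
\emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 2439--2447.

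\bibitem{FFP}
E. Falbel, G. Francsics and J. R. Parker.
The geometry of the Gauss--Picard modular group.
\emph{Math. Ann.} \textbf{349} (2011), 459--508.

\bibitem{FP}
E. Falbel and J. R. Parker.
The geometry of the Eisenstein--Picard modular group.
\emph{Duke Math. J.} \textbf{131} (2006), 249--289.

\bibitem{GH1}
M. Ghoshouni and M. Heydarpour.
A set of generators for the Picard modular group $SU(2,1,\mathcal{O}_2)$.
As cited in \cite{De}.

\bibitem{GH2}
M. Ghoshouni and M. Heydarpour.
A set of generators for the Picard modular group in the case $d=11$.
As cited in \cite{De}.

\bibitem{MP}
A. Mark and J. Paupert.
Presentations for cusped arithmetic hyperbolic lattices.
arXiv:1709.06691.

\bibitem{PW}
J. Paupert and J. Wells.
Hybrid lattices and thin subgroups of Picard modular groups.
arXiv:1806.01438.

\bibitem{Po}
D. Polletta.
Presentations for the Euclidean Picard modular groups.
arXiv:1909.00251.

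\bibitem{WXX}
J. Wang, Y. Xiao and B. Xie.
Generators of the Eisenstein--Picard modular group.
\emph{J. Aust. Math. Soc.} \textbf{91} (2011), 421--429.

\bibitem{Zh}
T. Zhao.
Generators for the Euclidean Picard modular groups.
\emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3241--3263.
Our references are to the preprint arXiv:1006.3331.

\bibitem{Zi}
T. Zink.
\"Uber die Anzahl der Spitzen einiger arithmetischer Untergruppen unit\"arer
Gruppen.
\emph{Math. Nachr.} \textbf{89} (1979), 315--320.

\end{thebibliography}
\end{document}
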